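\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\bF}{\bar{\mathfrak{F}}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\Pt}{\mathcal{P}_2(\R)}
\newcommand{\Pa}{\mathcal{P}_2^a(\R)}
\newcommand{\eps}{\varepsilon}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Two species with Newtonian interactions]{A short proof of well-posedness for a two-species system with Newtonian interactions}
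\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the existence, uniqueness and regularity theorems of Carrillo, Di Francesco, Esposito, Fagioli and Schmidtchen for two species on the line with Newtonian self-repulsion and cross-attraction. A single solution is constructed for all measure data, as the limit of a Lipschitz differential equation for the pseudo-inverses. Shifting the two mass variables by the same amount gives one inequality, from which the monotonicity of the pseudo-inverses, the preservation of absolute continuity and the $L^m$-bounds all follow. Minimising movements, flow interchange and abstract existence theorems for gradient flows are not used. We also correct one estimate in the original statement. The sum of the two $L^m$-norms is non-increasing for $m=\infty$, but for $1<m<\infty$ it can increase, and the norms must be replaced by their $m$-th powers.
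\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a pair of probability measures $\rho(t),\eta(t)$ on $\R$ that evolve according to
\begin{equation}\label{eq:system}
\begin{cases}
\partial_t\rho=\partial_x(-\rho\, N'\star\rho+\rho\, N'\star\eta),\\
\partial_t\eta=\partial_x(-\eta\, N'\star\eta+\eta\, N'\star\rho),
\end{cases}
\qquad N(x)=|x|.
\end{equation}
Individuals repel the members of their own species and attract, with the same strength, those of the other. Formally, \eqref{eq:system} is the Wasserstein gradient flow of the energy
\begin{equation}\label{eq:energy}
\mF(\rho,\eta)=\int_\R N\star\eta\dd\rho-\frac12\int_\R N\star\rho\dd\rho-\frac12\int_\R N\star\eta\dd\eta .
\end{equation}

Interaction equations with semiconvex potentials are well posed in spaces of measures, see \cite{AGS,CDFFLS} for one species and \cite{DFF} for two. The repulsive potential $-|x|$ is not semiconvex. For one species, Bonaschi, Carrillo, Di Francesco and Peletier \cite{BCDFP} overcame this by observing that the repulsive energy is linear in the pseudo-inverse of the distribution function.

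System \eqref{eq:system} was solved by Carrillo, Di Francesco, Esposito, Fagioli and Schmidtchen \cite{CDEFS}. Their main result has two parts. For arbitrary data with finite second moments there is a unique solution, defined through a constrained gradient flow in $L^2(0,1)^2$ \cite[Theorems 6 and 8]{CDEFS}. For data in $L^m$, $1<m\le\infty$, this solution is also the unique Wasserstein gradient flow of $\mF$, and its $L^m$-norms and second moments are controlled for all times by their initial values \cite[Theorem 12]{CDEFS}. The first part is deduced from the theory of maximal monotone operators \cite{Brezis}. For the second, another solution is built by the scheme of \cite{JKO} and estimated by flow interchange \cite{MMCS}, once with a porous medium equation and once with a Fokker--Planck equation. It is then shown to be a curve of maximal slope, so that the theory of \cite{AGS} applies, and finally it is identified with the first solution. Di Francesco, Esposito and Schmidtchen \cite{DES} later obtained the same solution, with $L^m$-estimates, from a particle system whose collisions they analyse in detail. The recent existence theory for two species with Riesz potentials \cite{FI} again uses minimising movements and flow interchange.

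Our aim is to prove both parts directly. In terms of the pseudo-inverses $X(z)$ and $Y(\xi)$, repulsion is the drift $2z-1$, and attraction is the average of a monotone function of $X(z)-Y(\xi)$. We shift \emph{both} $z$ and $\xi$ by $h$ and subtract. The attraction then becomes an exchange term between the increments of $X$ and those of $Y$, and such a term dissipates convex functionals. The shift leaves over two strips of width $h$. They cost at most $2h$, which is exactly what the repulsion supplies. The resulting inequality (Proposition \ref{prop:shift}) shows that the monotonicity constraint can be dropped, and it bounds the densities. Hence one construction suffices, and it only needs the Picard--Lindel\"of theorem.

Several ingredients come from earlier work. The linearity of the repulsive energy is taken from \cite{BCDFP}. The closest precedents for our approach concern one species attracted by a \emph{fixed} measure. There, Di Francesco, Fornasier, H\"utter and Matthes \cite{DFFHM} solve the pseudo-inverse equation for bounded densities by a fixed point argument. Duong, Stein, Beinert, Hertrich and Steidl \cite{DSBHS} extend the energy to all of $L^2(0,1)$, as we do, and prove by resolvents that monotonicity and Lipschitz properties are preserved. Comparing a solution with its translates is a classical device for order-preserving evolutions, cf.\ \cite{CT,Brenier}, and the limit procedure in Proposition \ref{prop:flow} is a simple instance of arguments in \cite{Brezis}. What we have not found in the literature is the shift inequality for the coupled system.

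One estimate of \cite[Theorem 12]{CDEFS} has to be amended. It is stated there that
\begin{equation}\label{eq:sum}
\|\rho(t)\|_{L^m}+\|\eta(t)\|_{L^m}\le\|\rho_0\|_{L^m}+\|\eta_0\|_{L^m}.
\end{equation}
We prove this for $m=\infty$ and show that it is false for every $m\in(1,\infty)$. For those $m$ we prove the inequality between the sums of the $m$-th powers, which is the one actually derived in the proof of \cite[Proposition 6]{CDEFS}. It gives \eqref{eq:sum} with a factor $2^{1-1/m}$ on the right. All other assertions of the theorems are obtained unchanged.

The material is arranged in three sections.
\begin{itemize}
\item Section \ref{sec:prelim} states the textbook facts that we use, and expresses convex integrals of a density through difference quotients of its pseudo-inverse.
\item Section \ref{sec:existence} contains the proof. General measures are treated in Subsection \ref{subsec:measures}, which ends with Theorem \ref{thm:measures}, and densities in Subsection \ref{subsec:densities}, which ends with Theorem \ref{thm:densities}.
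\item Section \ref{sec:example} gives the counterexample to \eqref{eq:sum}. It is not needed for the proof.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Let $\Pt$ be the set of probability measures $\mu$ with $m_2(\mu):=\int x^2\dd\mu<\infty$, endowed with the quadratic Wasserstein distance $W_2$. Its absolutely continuous elements form the set $\Pa$ and are identified with their densities. The distribution function of $\mu$ and its pseudo-inverse are
\[
F_\mu(x)=\mu((-\infty,x]),\qquad X_\mu(z)=\inf\{x:F_\mu(x)>z\},\quad 0<z<1 .
\]
The following facts can be found in \cite[Chapter 2]{S}. The function $X_\mu$ is non-decreasing and right-continuous, and it pushes the Lebesgue measure $\mathcal L$ on $(0,1)$ forward to $\mu$. If $\mu$ has no atoms, then $F_\mu(X_\mu(z))=z$. The only optimal plan between $\mu$ and $\nu$ is $(X_\mu,X_\nu)_\#\mathcal L$. Consequently $\mu\mapsto X_\mu$ is an isometry of $\Pt$ onto the cone $\mC\subset L^2(0,1)$ of non-decreasing functions.

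We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $H=L^2(0,1)^2$. Given $\gamma=(\rho,\eta)\in\Pt^2$, we always put
\[
F=F_\rho,\qquad G=F_\eta,\qquad Z=(X,Y)=(X_\rho,X_\eta)\in\mC^2 .
\]
Thus $\|Z\|^2=m_2(\rho)+m_2(\eta)$, and the product Wasserstein distance is $\mW_2(\gamma,\tilde\gamma)=\|Z-\tilde Z\|$. A curve $\gamma(t)$ is absolutely continuous exactly when $Z(t)$ is, and then its metric derivative is $|\gamma'|(t)=\|\dot Z(t)\|$ for a.e.\ $t$. For $w\in L^2(\gamma):=L^2(\rho)\times L^2(\eta)$ we set $w\circ Z=(w_1\circ X,w_2\circ Y)$, so that $\|w\|_{L^2(\gamma)}=\|w\circ Z\|$.

For a convex functional on $H$, the Fr\'echet sub-differential $\partial$ is the usual one of convex analysis. Since optimal plans are unique, the Wasserstein sub-differential of \cite{AGS,CDEFS} takes the following form.

\begin{definition}[Wasserstein sub-differential]\label{def:subdiff}
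A field $w\in L^2(\gamma)$ belongs to $\partial\mF[\gamma]$ if
\[
\mF(\tilde\gamma)-\mF(\gamma)\ge\langle w\circ Z,\tilde Z-Z\rangle+o(\|\tilde Z-Z\|)\qquad\text{as }\tilde\gamma\to\gamma\text{ in }\Pt^2 .
\]
The element of least norm in $\partial\mF[\gamma]$ is called $\partial^0\mF[\gamma]$.
\end{definition}

Call $\Phi:[0,\infty)\to[0,\infty]$ \emph{admissible} if it is convex, lower semicontinuous and finite near $0$, with $\Phi(0)=0$ and $\Phi(r)/r\to\infty$ as $r\to\infty$. For a finite measure $\mu\ge0$ put
\[
\mU(\mu)=\int_\R\Phi(\mu(x))\dd x\quad\text{if $\mu$ has a density},\qquad \mU(\mu)=\infty\quad\text{otherwise}.
\]
This functional is lower semicontinuous under narrow convergence \cite[Theorem 2.34]{AFP}. As in \cite{McC}, we associate with $\Phi$ the function
\[
j_\Phi(p)=p\,\Phi(1/p)\quad\text{for }p>0,\qquad j_\Phi(p)=\infty\quad\text{for }p\le0,
\]
which is convex, non-increasing and lower semicontinuous. Finally, for $0<h<1$ let
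\[
D_hX(z)=\frac{X(z+h)-X(z)}{h},\qquad 0<z<1-h .
\]

\begin{lemma}\label{lem:jensen}
Let $\Phi$ be admissible, let $\mu\in\Pt$, and set $\mU_h(\mu)=\int_0^{1-h}j_\Phi(D_hX_\mu)\dd z$. Then $\mU_h(\mu)\le\mU(\mu)$, and $\mU_h(\mu)\to\mU(\mu)$ as $h\downarrow0$.
\end{lemma}

\begin{proof}
Put $p=D_hX_\mu$ and $I_z=(X_\mu(z),X_\mu(z+h))$, an interval of length $hp(z)$. Since $I_z\cap I_{z'}=\emptyset$ when $|z-z'|\ge h$, we have
\begin{equation}\label{eq:overlap}
\frac1h\int_0^{1-h}\mathbf 1_{I_z}(x)\dd z\le1\qquad\text{for all }x\in\R .
\end{equation}
If $\mu$ has a density, then $\mu(I_z)=h$, so its mean over $I_z$ is $1/p(z)$. Jensen's inequality gives $j_\Phi(p(z))\le\frac1h\int_{I_z}\Phi(\mu)\dd x$. Integrating in $z$ and using \eqref{eq:overlap} proves the first claim.

If $\mU_h(\mu)<\infty$, then $p>0$ a.e., and we may define
\[
\mu_h(x)=\frac1h\int_0^{1-h}\frac{\mathbf 1_{I_z}(x)}{p(z)}\dd z .
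\]
By Jensen's inequality, \eqref{eq:overlap} and $\Phi(0)=0$, we have $\Phi(\mu_h(x))\le\frac1h\int_0^{1-h}\Phi(1/p(z))\mathbf 1_{I_z}(x)\dd z$. Integration in $x$ yields $\mU(\mu_h)\le\mU_h(\mu)$. Now $\mu_h$ is the superposition of the uniform probability measures on the intervals $I_z$, and $I_z$ shrinks to $X_\mu(z)$ by right-continuity. So $\mu_h\to\mu$ narrowly along any sequence of such $h$ tending to $0$, and $\mU(\mu)\le\liminf_{h\downarrow0}\mU_h(\mu)$.
\end{proof}

\section{Existence and Uniqueness}\label{sec:existence}

\subsection{General Measures as Initial Data}\label{subsec:measures}

Define $\bF$ on $H$ by $\bF(Z)=\mF(\gamma)$ if $Z\in\mC^2$ is the pair of pseudo-inverses of $\gamma$, and by $\bF=\infty$ outside $\mC^2$. The next notion is that of \cite[Definitions 5 and 7]{CDEFS}.

\begin{definition}\label{def:L2}
A curve $\gamma:[0,\infty)\to\Pt^2$ is a \emph{gradient flow solution} of \eqref{eq:system} if $Z:[0,\infty)\to H$ is Lipschitz and $-\dot Z(t)\in\partial\bF(Z(t))$ for every $t>0$.
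\end{definition}

As in \cite[Theorem 3.1]{Brezis}, from which \cite{CDEFS} takes this notion, $\dot Z(t)$ means the right derivative on the null set of times where $Z$ may fail to be differentiable. For uniqueness we shall only use the inclusion for a.e.\ $t$.

In place of $\bF$ we work with the convex Lipschitz functional on $H$
\begin{equation}\label{eq:E}
E(X,Y)=\int_0^1\!\!\int_0^1|X(z)-Y(\xi)|\dd z\dd\xi-\int_0^1(2z-1)\big(X(z)+Y(z)\big)\dd z .
\end{equation}
For non-decreasing $X$,
\[
\frac12\int_0^1\!\!\int_0^1|X(z)-X(\xi)|\dd z\dd\xi=\iint_{\xi<z}\big(X(z)-X(\xi)\big)\dd z\dd\xi=\int_0^1(2z-1)X(z)\dd z .
\]
Hence $E=\bF$ on $\mC^2$. It follows that $\bF$ is convex and that
\begin{equation}\label{eq:inclusion}
\partial E(Z)\subset\partial\bF(Z)\qquad\text{for }Z\in\mC^2 .
\end{equation}
Moreover, the last integral in \eqref{eq:E} equals $\iint\sign(z-\xi)(X(z)-Y(\xi))\dd z\dd\xi$, so $E\ge0=E(0)$.

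Let $E_\eps$ be obtained from \eqref{eq:E} by replacing $|x|$ with $N_\eps(x)=\sqrt{x^2+\eps^2}$. It is convex, and $E\le E_\eps\le E+\eps$. Its gradient flow is
\begin{equation}\label{eq:ode}
\dot X(z)=2z-1-\int_0^1\sigma(z,\xi)\dd\xi,\qquad
\dot Y(\xi)=2\xi-1+\int_0^1\sigma(z,\xi)\dd z,
\end{equation}
where $\sigma(z,\xi)=N_\eps'(X(z)-Y(\xi))\in[-1,1]$. The right-hand sides are bounded pointwise by $2$ and define a Lipschitz vector field on $H$. So for each $Z_0=(X_0,Y_0)\in H$ the Picard--Lindel\"of theorem gives a solution $Z^\eps\in C^1([0,\infty);H)$ with $Z^\eps(0)=Z_0$.

\begin{proposition}[The unconstrained flow]\label{prop:flow}
As $\eps\downarrow0$, $Z^\eps$ converges in $H$, locally uniformly in time, to a Lipschitz curve $Z$. At every $t\ge0$ this curve has a right derivative, and $-\dot Z(t)\in\partial E(Z(t))$.
\end{proposition}

\begin{proof}
By the convexity of $E_\eps$, for all $R\in H$,
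\begin{equation}\label{eq:evieps}
\langle\dot Z^\eps,Z^\eps-R\rangle\le E(R)-E(Z^\eps)+\eps .
\end{equation}
Take $R=Z^\delta(t)$ and add the same inequality with $\eps$ and $\delta$ exchanged. After integration, $\|Z^\eps(t)-Z^\delta(t)\|^2\le2(\eps+\delta)t$. So the limit $Z$ exists, and it is $2\sqrt2$-Lipschitz. Integrating \eqref{eq:evieps} and letting $\eps\downarrow0$, we get
\begin{equation}\label{eq:evi}
\|Z(t+s)-R\|^2-\|Z(t)-R\|^2\le2\int_0^s\big[E(R)-E(Z(t+\tau))\big]\dd\tau .
\end{equation}
Fix $t$, and put $V_s=(Z(t+s)-Z(t))/s$ and $L=\sup_{s>0}\|V_s\|<\infty$. Dividing \eqref{eq:evi} by $2s$ shows that every weak limit point of $-V_s$ as $s\downarrow0$ lies in $\partial E(Z(t))$. Let $P$ be the element of least norm of this closed convex set. Then $E(Z(t))-E(Z(t+\tau))\le\|P\|L\tau$, so \eqref{eq:evi} with $R=Z(t)$ gives $\|V_s\|^2\le\|P\|L$ for all $s$. Thus $L\le\|P\|$. It follows that $P$ is the only weak limit point of $-V_s$, and that the convergence is strong.
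\end{proof}

The next estimate is the heart of the proof.

\begin{proposition}[Shift inequality]\label{prop:shift}
Let $j:\R\to[0,\infty]$ be convex, non-increasing, lower semicontinuous and not identically $\infty$. For $0<h<1$ and $t\ge0$, the curve of Proposition \ref{prop:flow} satisfies
\begin{equation}\label{eq:shift}
\int_0^{1-h}\big[j(D_hX(t))+j(D_hY(t))\big]\dd z\le\int_0^{1-h}\big[j(D_hX_0)+j(D_hY_0)\big]\dd z .
\end{equation}
\end{proposition}

\begin{proof}
The Moreau envelopes $j_n(p)=\min_r\{j(p+r)+nr^2\}$ are convex and non-increasing, have Lipschitz derivatives, and increase to $j$. By monotone convergence we may therefore assume that $j'$ is Lipschitz. The left-hand side of \eqref{eq:shift} is then a $C^1$ functional on $H$, so it is enough to consider a solution $(X,Y)$ of \eqref{eq:ode}.

Put $p=D_hX$ and $q=D_hY$, and for $z,\xi\in(0,1-h)$ let
\[
k(z,\xi)=\sigma(z+h,\xi+h)-\sigma(z,\xi).
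\]
The arguments of the increasing function $N_\eps'$ in these two terms differ by $h(p(z)-q(\xi))$. Hence $k(z,\xi)$ has the sign of $p(z)-q(\xi)$. From \eqref{eq:ode},
\begin{align*}
h\,\dot p(z)&=\Big[2h-\int_0^h\sigma(z+h,\xi)\dd\xi+\int_{1-h}^1\sigma(z,\xi)\dd\xi\Big]-\int_0^{1-h}k(z,\xi)\dd\xi,\\
h\,\dot q(\xi)&=\Big[2h+\int_0^h\sigma(z,\xi+h)\dd z-\int_{1-h}^1\sigma(z,\xi)\dd z\Big]+\int_0^{1-h}k(z,\xi)\dd z .
\end{align*}
Both brackets are non-negative because $|\sigma|\le1$. Since $j'$ is non-positive and non-decreasing,
\[
h\,\ddt\int_0^{1-h}\big[j(p)+j(q)\big]\dd z
\le-\int_0^{1-h}\!\!\int_0^{1-h}k(z,\xi)\big[j'(p(z))-j'(q(\xi))\big]\dd z\dd\xi\le0. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:measures}
For every $\gamma_0=(\rho_0,\eta_0)\in\Pt^2$ there is exactly one solution $\gamma=(\rho,\eta)$ in the sense of Definition \ref{def:L2} with $\gamma(0)=\gamma_0$. The $\mW_2$-distance between two solutions is non-increasing. For all $t\ge0$ and all admissible $\Phi$,
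\begin{align}
m_2(\rho(t))+m_2(\eta(t))&\le m_2(\rho_0)+m_2(\eta_0),\label{eq:moments}\\
\mU(\rho(t))+\mU(\eta(t))&\le\mU(\rho_0)+\mU(\eta_0).\label{eq:entropy}
\end{align}
\end{theorem}

\begin{proof}
Let $Z$ be the curve of Proposition \ref{prop:flow} starting from the pseudo-inverses of $\gamma_0$. For $j(p)=\min\{p,0\}^2$ the right-hand side of \eqref{eq:shift} is zero. Hence $D_hX(t)\ge0$ and $D_hY(t)\ge0$ a.e.\ for every $h$, that is, $Z(t)\in\mC^2$. By \eqref{eq:inclusion}, the corresponding curve $\gamma$ is a solution.

For any two solutions, the monotonicity of $\partial\bF$ gives $\ddt\|Z-\tilde Z\|^2\le0$ a.e. This proves contraction and uniqueness.

Estimate \eqref{eq:moments} follows from \eqref{eq:evi} with $R=0$, since $E\ge E(0)$. Estimate \eqref{eq:entropy} follows from \eqref{eq:shift} with $j=j_\Phi$ by letting $h\downarrow0$ and using Lemma \ref{lem:jensen}.
\end{proof}

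\begin{remark}[Large times]
The description of the $\omega$-limit set in \cite[Theorem 14]{CDEFS} also follows. By \eqref{eq:evi} with $R=0$, the non-negative Lipschitz function $t\mapsto\mF(\gamma(t))$ is integrable on $(0,\infty)$, so it tends to $0$. Inserting $|x-y|=\int_\R(\mathbf 1_{x\le r}-\mathbf 1_{y\le r})^2\dd r$ in \eqref{eq:energy} gives the classical identity $\mF(\gamma)=\int_\R(F-G)^2\dd r$. By Fatou's lemma, every narrow limit point of $\gamma(t)$ as $t\to\infty$ has equal components. It inherits the bounds \eqref{eq:moments} and \eqref{eq:entropy} by lower semicontinuity.
\end{remark}

\subsection{Densities as Initial Data}\label{subsec:densities}

We turn to the second notion of solution, which is \cite[Definition 9]{CDEFS}. The time interval may be replaced by $[0,T]$ throughout, with the same proofs.

\begin{definition}\label{def:W2}
A locally absolutely continuous curve $\gamma:[0,\infty)\to\Pa^2$ is a \emph{Wasserstein gradient flow} of $\mF$ if
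\[
\partial_t\rho+\partial_x(\rho v_1)=0,\qquad\partial_t\eta+\partial_x(\eta v_2)=0
\]
in distributions, where $v(t)=-\partial^0\mF[\gamma(t)]$ and $\|v(t)\|_{L^2(\gamma(t))}=|\gamma'|(t)$ for a.e.\ $t$.
\end{definition}

For densities we have $N'\star\rho=2F-1$ and $N'\star\eta=2G-1$. So \eqref{eq:system} is the pair of continuity equations with velocity
\[
v_\gamma=\big(2(F-G),\,2(G-F)\big).
\]

\begin{proposition}[The two notions agree]\label{prop:equiv}
For $\gamma\in\Pa^2$ one has $\partial\mF[\gamma]=\{-v_\gamma\}$. For a locally absolutely continuous curve $\gamma$ with values in $\Pa^2$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\gamma$ satisfies Definition \ref{def:W2};
\item[(b)] $\gamma$ solves \eqref{eq:system} in distributions;
\item[(c)] $\gamma$ satisfies Definition \ref{def:L2}.
\end{enumerate}
In that case $Z\in C^1([0,\infty);H)$ and $\dot Z=v_\gamma\circ Z$.
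\end{proposition}

\begin{proof}
Let $\gamma\in\Pa^2$. Then $X(z)\ne Y(\xi)$ for a.e.\ $(z,\xi)$. By dominated convergence $E$ is G\^ateaux differentiable at $Z$, with
\begin{equation}\label{eq:gradient}
-\nabla E(Z)=\big(2z-2G(X(z)),\ 2\xi-2F(Y(\xi))\big)=v_\gamma\circ Z .
\end{equation}
By convexity, $\partial E(Z)=\{-v_\gamma\circ Z\}$ and $-v_\gamma\in\partial\mF[\gamma]$. Conversely, let $w\in\partial\mF[\gamma]$ and $\varphi\in C_c^\infty(\R)^2$. For small $s$ of either sign, $\tilde Z=Z+s\,\varphi\circ Z$ lies in $\mC^2$. Using it in Definition \ref{def:subdiff} gives $\langle(w+v_\gamma)\circ Z,\varphi\circ Z\rangle=0$. Hence $w=-v_\gamma$ in $L^2(\gamma)$.

Now consider a curve. For $\phi\in C_c^\infty(\R)$ the function $t\mapsto\int\phi\dd\rho=\int_0^1\phi(X)\dd z$ is locally absolutely continuous, with derivative $\int_0^1\phi'(X)\dot X\dd z$. Since $F(X(z))=z$, this derivative equals $\int\phi'\,(\dot X\circ F)\dd\rho$. So the first equation of \eqref{eq:system} holds if and only if, for a.e.\ $t$,
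\[
\int_\R\phi'\,\big(\dot X\circ F-2(F-G)\big)\rho\dd x=0\qquad\text{for all }\phi\in C_c^\infty(\R).
\]
(A countable $C^1$-dense family of test functions makes the null set of times independent of $\phi$.) An integrable function on $\R$ with zero distributional derivative vanishes. Treating $\eta$ in the same way, we find that (b) is equivalent to
\begin{equation}\label{eq:lagr}
\dot Z=v_\gamma\circ Z\qquad\text{for a.e. }t .
\end{equation}

Equation \eqref{eq:lagr} implies $|\gamma'|=\|v_\gamma\|_{L^2(\gamma)}$, so (a) and (b) are equivalent. Its right-hand side is bounded. It is also continuous in $t$ with values in $H$, because narrow convergence to an atomless measure implies uniform convergence of the distribution functions. Thus \eqref{eq:lagr} makes $Z$ a Lipschitz curve of class $C^1$, and (c) follows from \eqref{eq:gradient} and \eqref{eq:inclusion}. Finally, if (c) holds, then by uniqueness $Z$ is the curve of Proposition \ref{prop:flow}. So $-\dot Z\in\partial E(Z)$, which is \eqref{eq:lagr}.
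\end{proof}

\begin{theorem}\label{thm:densities}
For every $\gamma_0=(\rho_0,\eta_0)\in\Pa^2$ there is exactly one solution $\gamma$ in the sense of Definition \ref{def:W2} with $\gamma(0)=\gamma_0$. It is also the unique solution in the sense of Definition \ref{def:L2}, and it satisfies the moment bound \eqref{eq:moments}. If $\rho_0,\eta_0\in L^m(\R)$ with $1<m\le\infty$, then for all $t\ge0$
\begin{align}
\|\rho(t)\|_{L^m}^m+\|\eta(t)\|_{L^m}^m&\le\|\rho_0\|_{L^m}^m+\|\eta_0\|_{L^m}^m&&\text{if }m<\infty,\label{eq:Lm}\\
\|\rho(t)\|_{L^\infty}+\|\eta(t)\|_{L^\infty}&\le\|\rho_0\|_{L^\infty}+\|\eta_0\|_{L^\infty}&&\text{if }m=\infty.\label{eq:Linf}
\end{align}
In particular, $\gamma\in L^\infty([0,\infty);\Pt^2\cap L^m(\R)^2)$.
\end{theorem}

\begin{proof}
Let $\gamma$ be the solution of Theorem \ref{thm:measures}. Choose $c_n\uparrow\infty$ with $c_n>0$ and $\int(\rho_0+\eta_0-c_n)^+\dd x\le2^{-n}$. Then $\Phi(r)=\sum_n(r-c_n)^+$ is admissible and makes the right-hand side of \eqref{eq:entropy} finite. Hence $\gamma(t)\in\Pa^2$ for all $t$, and existence, uniqueness and the agreement of the two notions follow from Proposition \ref{prop:equiv}. The choice $\Phi(r)=r^m$ in \eqref{eq:entropy} gives \eqref{eq:Lm}.

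Let $m=\infty$. Put $a(t)=\|\rho(t)\|_{L^\infty}$, $b(t)=\|\eta(t)\|_{L^\infty}$ and $M=\max\{a(0),b(0)\}$. For $c>0$, let $\Phi_c$ be $0$ on $[0,c]$ and $\infty$ elsewhere. Estimate \eqref{eq:entropy} with $\Phi_M$ gives $a(t),b(t)\le M$. It remains to sharpen this bound to \eqref{eq:Linf}.

Lemma \ref{lem:jensen}, applied to all the $\Phi_c$, shows that $a(t)$ is the supremum over $h$ and $z$ of
\[
r(t)=1/D_hX(t,z)\in(0,M].
\]
By \eqref{eq:gradient} and \eqref{eq:lagr}, $X(t,z)=X_0(z)+2\int_0^t[z-G(s,X(s,z))]\dd s$. This holds for every $z$, as both sides are right-continuous in $z$. Since $G(t,\cdot)$ is non-decreasing and $b(t)$-Lipschitz, we obtain $2-2b\,D_hX\le\partial_tD_hX\le2$, that is,
\[
-2r^2\le\dot r\le2r(b-r)\qquad\text{for a.e. }t .
\]
So all the functions $r$ are $2M^2$-Lipschitz. The same is then true of $a$ and, by symmetry, of $b$. Therefore, with $C$ depending only on $M$,
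\[
r(t+s)\le r(t)+2s\,r(t)\big(b(t)-r(t)\big)+Cs^2 .
\]
For $0<s\le1/(4M)$ the right-hand side is non-decreasing in $r(t)\in[0,M]$. Taking suprema gives the same inequality with $a$ in place of $r$. Hence $\dot a\le2a(b-a)$ a.e., and likewise $\dot b\le2b(a-b)$. Adding, we get $\dot a+\dot b\le-2(a-b)^2\le0$.
\end{proof}

\section{A Counterexample for the Sum of the Norms}\label{sec:example}

We finish by showing that the powers in \eqref{eq:Lm} cannot be removed.

\begin{proposition}
For every $m\in(1,\infty)$ there are probability densities $\rho_0,\eta_0\in C_c^\infty(\R)$ for which \eqref{eq:sum} fails at all sufficiently small $t>0$.
\end{proposition}

\begin{proof}
Consider data all of whose positive powers belong to $C_c^\infty(\R)$. Put $A=\|\rho_0\|_{L^m}$, $B=\|\eta_0\|_{L^m}$ and
\[
\Lambda(t)=\int_\R(\rho_0/A)^{m-1}\rho(t)\dd x+\int_\R(\eta_0/B)^{m-1}\eta(t)\dd x .
\]
Then $\Lambda(0)=A+B$, and $\Lambda(t)\le\|\rho(t)\|_{L^m}+\|\eta(t)\|_{L^m}$ by H\"older's inequality. So it suffices to arrange that $\Lambda'(0)>0$. Proposition \ref{prop:equiv} and an integration by parts give
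\begin{equation}\label{eq:Lambda}
\begin{split}
\frac{m}{2(m-1)}\,\Lambda'(0)&=\int_\R(F_{\rho_0}-F_{\eta_0})\,\partial_x\big(A^{1-m}\rho_0^m-B^{1-m}\eta_0^m\big)\dd x\\
&=\int_\R(\eta_0-\rho_0)\big(A^{1-m}\rho_0^m-B^{1-m}\eta_0^m\big)\dd x .
\end{split}
\end{equation}

Let $\theta$ be the probability density proportional to $e^{-1/(1-x^2)}\mathbf 1_{|x|<1}$. Set $g(x)=\theta(x+2)$ and $f(x)=\lambda^{-1}\theta((x-1-\lambda)/\lambda)$, with $\lambda$ so large that
\[
\|f\|_{L^m}^{1-m}>2^m\|g\|_{L^m}^{1-m}.
\]
Both $f$ and $g$ vanish on $(-1,1)$. The spikes $\theta_n(x)=n\,\theta(n^{m+1/2}x)$ satisfy
\[
\kappa_n:=\int\theta_n\to0,\qquad\int\theta_n^m\to0,\qquad\int\theta_n^{m+1}\to\infty .
\]
For large $n$, take
\[
\rho_0=(1-\kappa_n)f+\theta_n,\qquad\eta_0=(1-2\kappa_n)g+2\theta_n .
\]
As $n\to\infty$ we have $A\to\|f\|_{L^m}$ and $B\to\|g\|_{L^m}$, and the part of the last integral in \eqref{eq:Lambda} over $\{|x|\ge1\}$ stays bounded. The part over $(-1,1)$ equals
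\[
\big(A^{1-m}-2^mB^{1-m}\big)\int\theta_n^{m+1}\dd x,
\]
which tends to $+\infty$. Hence $\Lambda'(0)>0$ for large $n$.
\end{proof}

\end{document}
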